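\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{On the local Conley conjecture in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The local Conley conjecture predicts that every neighbourhood of a symplectically degenerate extremum contains a periodic orbit other than the fixed point. We prove it, in all dimensions, for time-one maps of autonomous Hamiltonians, and for almost every member of any monotone one-parameter family of germs. For an arbitrary germ, we show that small periodic orbits can be missing only if the fixed point is joined to the boundary of each small ball by an invariant continuum.
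\end{abstract}

\section{Introduction}
Denote by $\cS$ the set of germs at $0$ of $C^\infty$ symplectic diffeomorphisms of $\bbR^{2n}$ fixing $0$. We say that $f\in\cS$ \emph{has small periodic orbits} if every neighbourhood of $0$ contains a whole periodic orbit of $f$ other than $\{0\}$. To find such orbits, it is natural to extend $f$ to $\bbR^{2n}$ and to look for critical points of the action. This meets two obstacles:
\begin{itemize}
\item the critical point may be the fixed point itself;
\item it may be an orbit created by the extension, which tells nothing about the germ.
\end{itemize}
Hingston~\cite{Hi} discovered a class of fixed points for which the first obstacle can be overcome. This paper is about the second one.

We identify $\bbR^{2n}$ with $\bbC^n$ and write $J$ for multiplication by $i$. The symplectic form is $\omega(u,v)=\langle Ju,v\rangle$, and the vector field of a Hamiltonian $K$ is $J\nabla K$. If $-1$ is not an eigenvalue of $Df(0)$, there is a unique germ of function $H$ with $H(0)=0$ such that
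\begin{equation}\label{eq.gen}
f(z)-z=J\nabla H\Big(\frac{z+f(z)}{2}\Big).
\end{equation}
This is the Poincar\'e \emph{generating function} of $f$. Its critical points are the fixed points of $f$, and the generating function of $f^{-1}$ is $-H$.

\begin{defi}
The germ $f\in\cS$ has a \emph{degenerate minimum} if $Df(0)$ is unipotent and $H$ has a strict local minimum at $0$. It has a \emph{degenerate extremum} if $f$ or $f^{-1}$ has a degenerate minimum.
\end{defi}
For isolated fixed points, these are the symplectically degenerate maxima and minima of~\cite{Hi,Gi}, described through generating functions; see also~\cite{Ma}. No condition is imposed on the order of vanishing of $H$, which may be flat at $0$.

\begin{conj*}[Local Conley conjecture]
A germ with a degenerate extremum has small periodic orbits.
\end{conj*}
The question was raised by G\"urel, and for surfaces by Le Roux; see~\cite{GG2,Gu,Ya}. Our first theorem settles it for autonomous systems.

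\begin{theo}\label{theo.flow}
Let $f\in\cS$ have a degenerate extremum. Assume that $f$ is the time-one map of an autonomous Hamiltonian flow fixing $0$, or that $f$ commutes with a non-trivial symplectic circle action fixing $0$. Then $f$ has small periodic orbits.
\end{theo}

The main case will be deduced from a result on general germs, depending on a parameter.

\begin{defi}
A \emph{monotone family} is a family $(f_t)_{t\in[0,1]}$ of germs with a degenerate minimum whose generating functions $H_t(x)$ are $C^\infty$ in $(t,x)$ near $[0,1]\times\{0\}$, and satisfy $\partial_tH_t(x)>0$ for all $t$ and all $x\neq0$ in some neighbourhood of $0$ independent of $t$.
\end{defi}

\begin{theo}\label{theo.family}
Let $(f_t)$ be a monotone family. There is a dense $G_\delta$ set of parameters $t$, of full Lebesgue measure, for which every neighbourhood of $0$ contains periodic orbits of $f_t$ whose minimal periods are arbitrarily large primes.
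\end{theo}
Every degenerate minimum is the starting point of monotone families, such as those generated by $(1+t)H$ or by $H+te^{-1/|x|^2}$. The second example shows that the conclusion of the conjecture can always be obtained by an arbitrarily $C^\infty$-small perturbation which keeps the degenerate minimum and the Taylor series.

We do not prove the conjecture for every non-autonomous germ, since a given parameter might be exceptional in theorem~\ref{theo.family}. What we obtain for all germs is the following alternative.

\begin{theo}\label{theo.continuum}
Let $f\in\cS$ have a degenerate extremum, and let $N$ be a small enough closed ball centred at $0$. Then at least one of the following holds.
\begin{enumerate}
\item For every large enough odd $k$, the ball $N$ contains a periodic orbit which is not a fixed point and whose period divides $k$.
\item There is a compact connected set $\Lambda\subset N$ with $f(\Lambda)=\Lambda$, which contains $0$ and meets $\partial N$.
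\end{enumerate}
\end{theo}
In particular a degenerate extremum is never isolated as an invariant set. The set $\Lambda$ is analogous to P\'erez-Marco's hedgehogs for holomorphic germs~\cite{PM}.

Let us compare these results with earlier work. Hingston~\cite{Hi} on tori, and Ginzburg~\cite{Gi} on closed symplectically aspherical manifolds, showed that a degenerate extremum forces infinitely many periodic orbits. This was the decisive step in the proof of the Conley conjecture. Mazzucchelli~\cite{Ma} gave a proof on tori with generating functions, and Bai, Shelukhin, Wilkins and Xu~\cite{BSWX} recently extended the statement to all closed symplectic manifolds. These theorems do not locate the orbits. The $k$-periodic orbit given by Hingston's argument has an action close to that of the $k$th iterate of the fixed point, but this does not prevent it from being far away. Small action does imply small size under a superquadraticity condition such as $\langle x,\nabla H(x)\rangle\geq\mu H(x)$ with $\mu>2$, and local results of that kind go back to Rabinowitz~\cite{Ra2}. On surfaces of finite area, Yan~\cite{Ya} obtained periodic orbits converging to the fixed point in the sense of measures, by methods specific to dimension two. To our knowledge, in higher dimensions small periodic orbits were known only under additional conditions of twist, convexity or superquadraticity type.

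Our use of a parameter comes from the almost existence theorem of Hofer, Zehnder and Struwe~\cite{HZ,St}: at a parameter where a minimax value is differentiable, Struwe's monotonicity argument controls the corresponding critical point. A set of full measure is not enough for theorem~\ref{theo.flow}, however, because a closed orbit of a flow is periodic for the time-one map only if its period is rational. We need an \emph{open} set of good parameters. To get one, we let the parameter move in an interval $[u,1]$ during the minimax. The critical points that we cannot locate then have their values in a compact set which does not depend on $u$. As for the usual action spectrum~\cite{HZ}, this set is negligible by Sard's theorem. The minimax value has to vary with $u$, so it avoids this set for an open set of values of $u$.

\section{The action near a degenerate minimum}
This section describes the finite-dimensional variational setting. It is a form of Chaperon's broken geodesics method~\cite{Ch}.

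\subsection{Generating functions}
Let $H$ be the generating function of $f$, and $Q=D^2H(0)$. By~\eqref{eq.gen},
\begin{equation}\label{eq.cayley}
JQ=2\,(Df(0)-\Id)(Df(0)+\Id)^{-1}.
\end{equation}
Thus $Df(0)$ is unipotent exactly when $JQ$ is nilpotent. If $L$ is a linear symplectic map, the generating function of $L^{-1}fL$ is $H\circ L$. We will need the following well-known fact (compare~\cite{Gi}).

\begin{claim}\label{claim.hessian}
If $f$ has a degenerate minimum, then $(JQ)^2=0$ and $Df(0)=\Id+JQ$. For every $\lambda>0$ there is a linear symplectic map $L$ with $\|L^TQL\|\leq\lambda$.
\end{claim}
\begin{proof}
We have $Q\geq0$. The matrix $Q^{1/2}JQ^{1/2}$ is skew-symmetric and has the same eigenvalues as $JQ$, so it vanishes. Hence $QJQ=0$, and the first assertions follow from~\eqref{eq.cayley}. Moreover the range of $Q$ is isotropic, so it lies in a Lagrangian subspace $Y$, and $Q$ vanishes on $Y^\perp=JY$. Let $L$ be multiplication by $\delta$ on $Y$ and by $\delta^{-1}$ on $JY$. Then $L$ is symplectic and $L^TQL=\delta^2Q$.
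\end{proof}

Flows give rise to monotone families in the following way.

\begin{prop}\label{prop.flow}
Let $(g^t)$ be the flow of a Hamiltonian $K$ with a critical point at $0$, such that $JD^2K(0)$ is nilpotent. Assume that $g^1$ has a degenerate minimum and that $0$ is isolated among its fixed points. Then $(g^{(1+t)/2})_{t\in[0,1]}$ is a monotone family.
\end{prop}

\subsection{Periodic sequences}\label{ss.action}
Let $(f_t)$ be a monotone family. Choose a ball $V$ centred at $0$ such that $H_0>0$ and $\partial_tH_t>0$ on $V\setminus\{0\}$. Put
$$
P_t^\pm(x)=x\pm\tfrac12J\nabla H_t(x).
$$
The maps $DP_t^\pm(0)$ are invertible. By compactness of $[0,1]$ there is a smaller open ball $V_0$, centred at $0$, on which all the $P_t^\pm$ are embeddings. We represent the germ $f_t$ by the map $P_t^+\circ(P_t^-)^{-1}$, defined on $P_t^-(V_0)$.

Let $\chi$ be a smooth function with values in $[0,1]$, supported in $V$ and equal to $1$ on $V_0$. We replace $H_t$ by $\chi H_t+(1-\chi)(|x|^2+t)$ and keep the same notation. The functions $H_t$ are now defined on $\bbR^{2n}$, and:
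\begin{enumerate}
\item[(a)] $H_t(x)=|x|^2+t$ outside $V$;
\item[(b)] $H_0\geq0$, and $H_0(x)/|x|^2$ has a positive lower bound outside each neighbourhood of $0$;
\item[(c)] $\partial_tH_t$ is non-negative and bounded, and has a positive lower bound, uniform in $t$, outside each neighbourhood of $0$.
\end{enumerate}

Let $k$ be an odd integer, and let $E=(\bbC^n)^{\bbZ/k\bbZ}$ with the norm $|m|^2=\sum_j|m_j|^2$. Since $k$ is odd, every $m\in E$ is the sequence of midpoints $m_j=\frac12(z_j+z_{j+1})$ of a unique $z\in E$. We define a linear map $\Delta:E\to E$ by
$$
(\Delta m)_j=-J(z_{j+1}-z_j).
$$
For $|\ell|<k/2$, the sequences $m_j=e^{2i\pi\ell j/k}v$ with $v\in\bbC^n$ form an eigenspace of $\Delta$, with eigenvalue $2\tan(\pi\ell/k)$. These spaces are orthogonal and span $E$, so $\Delta$ is symmetric. A direct computation gives
\begin{equation}\label{eq.area}
\langle\Delta m,m\rangle=\sum_j\omega(z_j,z_{j+1}).
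\end{equation}
The \emph{action} is the function
$$
\cA_t(m)=\tfrac12\langle\Delta m,m\rangle-\sum_jH_t(m_j).
$$
Writing $w=\nabla\cA_t(m)$, we have $\nabla H_t(m_j)=(\Delta m)_j-w_j$, and therefore
\begin{equation}\label{eq.pseudo}
P_t^-(m_{j+1})-P_t^+(m_j)=\tfrac12J(w_j+w_{j+1}).
\end{equation}

\begin{claim}\label{claim.action}~
\begin{enumerate}
\item For fixed $k$, $|\nabla\cA_t(m)|\to\infty$ as $|m|\to\infty$, uniformly in $t$.
\item Let $m\in V_0^k$ be a critical point of $\cA_t$ with $\cA_t(m)>0$. Then the points $P_t^-(m_j)$ form a periodic orbit of $f_t$, which is not a fixed point and whose period divides $k$.
\end{enumerate}
\end{claim}
\begin{proof}
By (a), the difference $\nabla\cA_t(m)-(\Delta-2)m$ is bounded. As $k$ is odd, $2$ is not an eigenvalue of $\Delta$, which gives item 1. In item 2 the points form an orbit by~\eqref{eq.pseudo}. If they were all equal, $m$ would be constant, and its action would be $-kH_t(m_0)\leq0$.
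\end{proof}

\subsection{Linking}
The next statement is the linking argument of Rabinowitz and Hofer--Zehnder~\cite{Ra1,HZ}. The fact that the upper bound $\varepsilon_k$ tends to $0$ is our version of Hingston's action estimate.

\begin{prop}\label{prop.linking}
For every large enough odd $k$ there are numbers $0<\beta_k\leq\varepsilon_k$ and a compact half-ball $C$ in a linear subspace of $E$, with relative boundary $\partial C$, such that the following holds.
\begin{enumerate}
\item $\varepsilon_k\to0$ as $k\to\infty$.
\item For all $t$ we have $\cA_t\leq0$ on $\partial C$, and
$$
\cA_t(m)\leq\varepsilon_k-\tfrac12\sum_jH_0(m_j)\qquad\mbox{for } m\in C.
$$
\item The image of any continuous map $C\to E$ which is the identity on $\partial C$ contains a point $m$ such that $\cA_t(m)\geq\beta_k$ for all $t\in[0,1]$.
\end{enumerate}
\end{prop}

Propositions~\ref{prop.flow} and~\ref{prop.linking} will be proved in section~\ref{s.proofs}.

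\section{Proof of the theorems}
In sections~\ref{ss.minimax} and~\ref{ss.families} we consider a monotone family, extended as in section~\ref{ss.action}, and a large odd integer $k$.

\subsection{A minimax with a moving parameter}\label{ss.minimax}
Fix $s>0$, and define on $E\times[0,1]$ the function
$$
\cB(m,t)=\cA_t(m)+st.
$$
Its derivative
\begin{equation}\label{eq.dt}
\partial_t\cB(m,t)=s-\sum_j\partial_tH_t(m_j)
\end{equation}
is bounded, and is at most $s$. For $u\in[0,1]$, let $\cG_u$ be the set of continuous maps $\gamma=(\gamma_1,\gamma_2):C\to E\times[u,1]$ such that $\gamma(m)=(m,u)$ on $\partial C$. We put
$$
c(u)=\inf_{\gamma\in\cG_u}\ \max_C\ \cB\circ\gamma .
$$

\begin{lemma}\label{lem.lipschitz}
The function $c$ is Lipschitz, $c'\leq s$ almost everywhere, and
\begin{equation}\label{eq.bounds}
su+\beta_k\leq c(u)\leq su+\varepsilon_k .
\end{equation}
\end{lemma}
\begin{proof}
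The upper bound is given by the map $m\mapsto(m,u)$ and item 2 of proposition~\ref{prop.linking}. The lower bound follows from item 3, applied to $\gamma_1$.

Let $u<v$. If $\gamma\in\cG_u$ then $(\gamma_1,\max(\gamma_2,v))\in\cG_v$. Since $\partial_t\cB\leq s$, this gives $c(v)\leq c(u)+s(v-u)$. If $\gamma\in\cG_v$ then $(\gamma_1,\gamma_2-v+u)\in\cG_u$, so that $c(u)\leq c(v)+(v-u)\sup|\partial_t\cB|$.
\end{proof}

Let $Z$ be the set of values taken by $\cB$ at the points $(m,t)\in E\times[0,1]$ such that
$$
\nabla\cA_t(m)=0,\qquad\mbox{and either }\ \partial_t\cB(m,t)=0\ \mbox{ or }\ t=1 .
$$
It is compact by claim~\ref{claim.action}. It consists of critical values of the two $C^\infty$ functions $\cB$ and $\cB(\cdot,1)$, so it has measure zero by Sard's theorem. Note that $Z$ does not depend on $u$.

\begin{lemma}\label{lem.critical}
Let $u\in(0,1)$ be such that $c(u)\notin Z$. Then $\cA_u$ has a critical point $m$ with
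$$
\cA_u(m)\geq\beta_k\qquad\mbox{and}\qquad\sum_j\partial_tH_t(m_j)\big|_{t=u}<s .
$$
\end{lemma}
\begin{proof}
Write $c=c(u)$, $p=\max(\partial_t\cB,0)$ and $q=\max(-\partial_t\cB,0)$. On $E\times[u,1]$ consider the vector field
$$
X(m,t)=\left(-\frac{\nabla\cA_t(m)}{1+|\nabla\cA_t(m)|},\ (1-t)\,q-(t-u)\,p\right).
$$
It is bounded and locally Lipschitz. Its last component is non-negative for $t=u$ and non-positive for $t=1$, so its forward flow is defined for all times and preserves $E\times[u,1]$. We have $d\cB(X)=-\Phi$, where
$$
\Phi=\frac{|\nabla\cA_t|^2}{1+|\nabla\cA_t|}+(1-t)\,q^2+(t-u)\,p^2\ \geq0 .
$$

Suppose that $\Phi$ does not vanish on the level $\{\cB=c\}$. By claim~\ref{claim.action}, $\Phi\geq\frac12$ outside a compact set. Hence there is $\eta\in(0,\beta_k/2)$ such that $\Phi\geq\eta$ wherever $|\cB-c|\leq\eta$. Let $\rho:\bbR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,c-\beta_k]$ and to $1$ on $[c-\eta,\infty)$. Let $\psi$ be the time-$2$ map of the vector field $\rho(\cB)X$. It sends $\{\cB\leq c+\eta\}$ into $\{\cB\leq c-\eta\}$. It fixes $\partial C\times\{u\}$ pointwise, because there $\cB\leq su\leq c-\beta_k$. Choose $\gamma\in\cG_u$ with $\cB\circ\gamma\leq c+\eta$. Then $\psi\circ\gamma$ belongs to $\cG_u$ and contradicts the definition of $c$.

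Thus there is a point $(m,t)$ with $\cB(m,t)=c$ and $\Phi(m,t)=0$. In particular $\nabla\cA_t(m)=0$. Since $c\notin Z$, we have $t\neq1$ and $\partial_t\cB(m,t)\neq0$. The first fact forces $q=0$. The second then gives $p>0$, which forces $t=u$. The two inequalities now follow from~\eqref{eq.bounds} and~\eqref{eq.dt}.
\end{proof}

\subsection{Monotone families}\label{ss.families}
For a neighbourhood $U$ of $0$, consider the parameters $t$ for which $U$ contains a periodic orbit of $f_t$ which is not a fixed point and whose period divides $k$. Let $G_k(U)\subset(0,1)$ be the \emph{interior} of this set of parameters.

\begin{prop}\label{prop.open}
For every neighbourhood $U$ of $0$, the Lebesgue measure of $G_k(U)$ tends to $1$ as $k$ tends to infinity through odd values.
\end{prop}
\begin{proof}
Choose a neighbourhood $W\subset V_0$ of $0$ such that $P_t^-(W)\subset U$ for all $t$. By (c) there is $s>0$ such that $\partial_tH_t\geq s$ outside $W$, for all $t$. This number is independent of $k$, and we use it in the construction of section~\ref{ss.minimax}. Let
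$$
G=\{u\in(0,1):\ c(u)\notin Z\}.
$$
This set is open, because $c$ is continuous and $Z$ is compact. Let $u\in G$, and let $m$ be given by lemma~\ref{lem.critical}. The terms of the sum in that lemma are non-negative, so each is less than $s$, and every $m_j$ lies in $W$. Claim~\ref{claim.action} then shows that $G\subset G_k(U)$.

The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a set of measure zero. Thus $c'=0$ almost everywhere outside $G$, and lemma~\ref{lem.lipschitz} gives
$$
s-\varepsilon_k\ \leq\ c(1)-c(0)\ =\ \int_Gc'(u)\,du\ \leq\ s\,\Leb(G).
$$
Hence $\Leb(G_k(U))\geq1-\varepsilon_k/s$, which tends to $1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo.family}]
Let $U_i$ be the ball of radius $1/i$ centred at $0$, and let $O_i$ be the union of the sets $G_k(U_i)$ over the odd primes $k\geq i$. It is open, and it has full measure in $[0,1]$ by proposition~\ref{prop.open}. The intersection of the $O_i$ is therefore a $G_\delta$ set of full measure, and in particular it is dense. It has the required property, since an orbit which is not a fixed point and whose period divides a prime $k$ has minimal period $k$.
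\end{proof}

\subsection{Flows}
Proposition~\ref{prop.open} will take care of flows whose linear part is nilpotent. When the linear part rotates, a simple variational bifurcation argument is enough (compare~\cite{FR}).

\begin{lemma}\label{lem.bifurcation}
Let $f$ have a degenerate minimum and commute with a symplectic flow $(g^\tau)$ fixing $0$. Write $Dg^\tau(0)=e^{\tau A}$, and assume that $A$ has an eigenvalue $i\theta$ with $\theta>0$. Then for every neighbourhood $W$ of $0$ there is a non-empty open interval of values $\tau\in(-1,1)$ for which $f\circ g^\tau$ has a fixed point in $W\setminus\{0\}$.
\end{lemma}
\begin{proof}
The unipotent map $Df(0)$ commutes with $A$, so it fixes a complex eigenvector of $A$ for the eigenvalue $i\theta$. This gives an $A$-invariant real plane on which $Df(0)=\Id$ and $A^2=-\theta^2\Id$. Choose $x\neq0$ in this plane.

For small $\tau$, let $F_\tau$ be the generating function of $f\circ g^\tau$, and $Q_\tau=D^2F_\tau(0)$. Formula~\eqref{eq.cayley} gives
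$$
Q_\tau x=-\frac2\theta\tan\Big(\frac{\theta\tau}{2}\Big)\,JAx .
$$
Thus for all small $\tau\neq0$ of a suitable sign we have $\langle Q_\tau x,x\rangle\leq0$ and $Q_\tau x\neq0$. For these $\tau$ the matrix $Q_\tau$ is not positive semi-definite, so $F_\tau$ takes negative values arbitrarily near $0$.

Fix a small closed ball in $W$, centred at $0$, on whose boundary $F_0>0$. For small $\tau$ we still have $F_\tau>0$ on this boundary. When $\tau$ has the sign chosen above, the minimum of $F_\tau$ on the ball is negative, so it is attained at an interior point other than $0$. This critical point is a fixed point of $f\circ g^\tau$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo.flow}]
Replacing $f$ by its inverse if necessary, we assume that $f$ has a degenerate minimum. We may also assume that $0$ is an isolated fixed point, since otherwise there is nothing to prove. Let $(g^t)$ be the flow or the circle action in the statement, so that $g^1=f$ or $g^1=\Id$. Given a small neighbourhood $U$ of $0$, choose a neighbourhood $W$ such that $g^t(W)\subset U$ for all $t\in[0,2]$. Write $Dg^t(0)=e^{tA}$. As $e^A$ is unipotent, the eigenvalues of $A$ belong to $2i\pi\bbZ$.

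Suppose first that one of them is non-zero. This is always so for a non-trivial circle action, because such an action is linearisable near $0$. Lemma~\ref{lem.bifurcation} provides a \emph{rational} $\tau\in(-1,1)$ and a point $z\in W\setminus\{0\}$ with $f(g^\tau(z))=z$. If $g^1=f$, the orbit of $z$ under the flow has the rational period $1+\tau$. It lies in $U$, and its points are periodic for $f$. If $g^1=\Id$, then $f^j(z)=g^{-j\tau}(z)$ for all $j$, and again the $f$-orbit of $z$ is periodic and lies in $U$.

In the remaining case $g^1=f$ and $A$ is nilpotent. By proposition~\ref{prop.flow}, the maps $f_t=g^{(1+t)/2}$ form a monotone family. By proposition~\ref{prop.open}, the open set $G_k(W)$ is non-empty for some $k$, so it contains a rational number $t$. Let $z\neq0$ be a point with $f_t^k(z)=z$ whose $f_t$-orbit lies in $W$. The orbit of $z$ under the flow lies in $U$ and has the rational period $k(1+t)/2$. Hence $z$ is periodic for $f$, and its $f$-orbit lies in $U$.
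\end{proof}

\subsection{Construction of the invariant continuum}
We will use the fact that gradient lines of small energy consist of pseudo-orbits. This idea is the basis of the crossing energy theorem of Ginzburg and G\"urel~\cite{GG1}. See~\cite{Al} for a version with generating functions, and~\cite{CGP} for connected families of invariant sets obtained as limits of low-action curves.

\begin{proof}[Proof of theorem~\ref{theo.continuum}]
We may assume that $f$ has a degenerate minimum, with generating function $H$. We apply section~\ref{ss.action} to the family generated by $(1+t)H$. Only the parameter $t=0$ will be used, and we drop it from the notation. Let $N\subset P^-(V_0)$ be a closed ball centred at $0$, and let $N'\subset V_0$ be its preimage under $P^-$. Assume that the first alternative fails. We restrict ourselves to an infinite set of large odd integers $k$ for which $N$ contains no orbit as described there.

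\medskip\noindent\emph{A gradient line of small energy.}
Let $\rho:\bbR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\beta_k,\infty)$. The vector field $-\rho(\cA)\nabla\cA$ has linear growth, so it has a complete flow $(\psi^r)$, which fixes $\partial C$. By proposition~\ref{prop.linking} the compact sets $\{m\in C:\cA(\psi^r(m))\geq\beta_k\}$ are non-empty. They decrease with $r$, so they have a common point. We get a solution $m(r)$, $r\geq0$, of $\dot m=-\nabla\cA(m)$, with $m(0)\in C$ and $\beta_k\leq\cA(m(r))\leq\varepsilon_k$ for all $r$. Writing $w(r)=\nabla\cA(m(r))$, we have
\begin{equation}\label{eq.energy}
\int_0^\infty|w(r)|^2\,dr\leq\varepsilon_k .
\end{equation}
Item 2 of proposition~\ref{prop.linking} gives $\sum_jH(m_j(0))\leq2\varepsilon_k$, and~\eqref{eq.energy} gives $|m(r)-m(0)|\leq\sqrt{\varepsilon_k}$ for $r\leq1$. In view of (b),
\begin{equation}\label{eq.start}
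\max_j\ \max_{0\leq r\leq1}|m_j(r)|\to0\qquad\mbox{as } k\to\infty .
\end{equation}
If $m(r)$ stayed in the compact set $(N')^k$, it would accumulate on a critical point of positive action in this set. Claim~\ref{claim.action} and the choice of $k$ exclude this. So for large $k$ there is a first time $r_k>1$ at which some $m_j(r_k)$ belongs to $\partial N'$.

\medskip\noindent\emph{A uniform bound on the gradient.}
Let $M=\sup\|D^2H\|$, which does not depend on $k$. We have $\dot w=-\Delta w+R(r)w$ with $\|R(r)\|\leq M$. Write $w=w^++w^-$ according to the positive and non-positive eigenspaces of $\Delta$. Then
$$
\frac{d}{dr}|w^+|^2\leq2M|w|^2,\qquad\frac{d}{dr}|w^-|^2\geq-2M|w|^2 .
$$
Let $r\geq1$. By~\eqref{eq.energy} there are times $r'\in[r-1,r]$ and $r''\in[r,r+1]$ at which $|w|^2\leq\varepsilon_k$. Integrating the first inequality on $[r',r]$ and the second on $[r,r'']$, we obtain $|w(r)|^2\leq2(1+2M)\varepsilon_k$. Put $x_j(r)=P^-(m_j(r))$. For $1\leq r\leq r_k$ these points lie in $N$, and~\eqref{eq.pseudo} gives
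\begin{equation}\label{eq.error}
|x_{j+1}(r)-f(x_j(r))|\leq\sqrt{2(1+2M)\varepsilon_k}.
\end{equation}

\medskip\noindent\emph{Passing to the limit.}
Let $\Lambda_k$ be the union over all $j$ of the paths $x_j([1,r_k])$ and of the segments $[0,x_j(1)]$. This is a compact connected subset of $N$ which contains $0$ and meets $\partial N$. A subsequence converges in the Hausdorff metric to a set $\Lambda$ with the same properties. By~\eqref{eq.start} the segments shrink to $0$. Hence each $x\in\Lambda\setminus\{0\}$ is a limit of points $x_j(r)$, where $j$ and $r\in[1,r_k]$ depend on $k$. By~\eqref{eq.error}, the points $x_{j+1}(r)$ converge to $f(x)$, and the points $x_{j-1}(r)$ accumulate on a preimage of $x$. Both belong to $\Lambda$, so $f(\Lambda)=\Lambda$.
\end{proof}

\section{Proof of propositions~\ref{prop.flow} and~\ref{prop.linking}}\label{s.proofs}

\begin{proof}[Proof of proposition~\ref{prop.flow}]
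We normalise $K(0)=0$. The maps $Dg^t(0)$ are unipotent, so the generating functions $S_t$ of $g^t$ are defined and smooth in $(t,x)$ near $[0,1]\times\{0\}$.

We first show that $K$ has a strict local minimum at $0$. Let $Q=D^2S_1(0)$. By claim~\ref{claim.hessian}, the nilpotent matrices $JD^2K(0)$ and $JQ$ have the same exponential, so $D^2K(0)=Q$. By the same claim, after a linear symplectic change of coordinates, the vector field $X=J\nabla K$ is $\frac1{20}$-Lipschitz near $0$. Let $z\neq0$ be close to $0$, and $v=X(z)$. Then $v\neq0$, since $z$ is not fixed by $g^1$. For $t\in[0,1]$, Gronwall's inequality gives $|X(g^t(z))|\leq2|v|$, hence $|g^t(z)-z|\leq2|v|$. At the point $x=\frac12(z+g^1(z))$, both vectors
$$
J\nabla K(x)\qquad\mbox{and}\qquad J\nabla S_1(x)=\int_0^1X(g^t(z))\,dt
$$
are thus within $|v|/10$ of $v$. Therefore $\langle\nabla K,\nabla S_1\rangle>0$ on a punctured neighbourhood of $0$. Now $0$ is a strict local minimum and an isolated critical point of $S_1$, so the trajectories of $-\nabla S_1$ starting near $0$ stay near $0$ and converge to it. The function $K$ decreases strictly along those which are not constant. Hence $K>0$ on a punctured neighbourhood of $0$.

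Next we recall the Hamilton--Jacobi equation. For $x$ near $0$, let $z=z(t,x)$ be defined by $x=\frac12(z+g^t(z))$. Then
\begin{equation}\label{eq.hj}
\partial_tS_t(x)=K(z(t,x)).
\end{equation}
To check this, put $T=Dg^t(z)$ and $\xi=\nabla\partial_tS_t(x)$. Differentiate with respect to $t$ the identity
$$
x+\tfrac12J\nabla S_t(x)=g^t\big(x-\tfrac12J\nabla S_t(x)\big).
$$
Using $X(g^t(z))=TX(z)$, we find $(\Id+T)J\xi=2TJ\nabla K(z)$. Since $T^{-1}J=JT^T$, this means $(\Id+T^T)\xi=2\nabla K(z)$. On the other hand $D_xz=2(\Id+T)^{-1}$. So both sides of~\eqref{eq.hj} have the same gradient in $x$, and both vanish at $x=0$.

By~\eqref{eq.hj}, $\partial_tS_t>0$ on a punctured neighbourhood of $0$ independent of $t\in[0,1]$. As $S_0=0$, each $S_t$ with $t>0$ has a strict local minimum at $0$. The proposition follows.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop.linking}]
Let $\lambda=\tan(\pi/k)$, with $k$ so large that $\lambda<\frac12$. Write $E=E^-\oplus E^+$, where $E^-$ is the sum of the non-positive eigenspaces of $\Delta$ and $E^+$ the sum of the positive ones. The least positive eigenvalue is $2\lambda$; let $e$ be a corresponding eigenvector. We put $\Pi=E^-+[0,\infty)\,e$, and $C=\{m\in\Pi:|m|\leq R\}$ for a large $R$ to be chosen.

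Define
$$
\varepsilon_k=k\max_{x\in\bbR^{2n}}\big(\lambda|x|^2-\tfrac12H_0(x)\big).
$$
By (a) the maximum is attained at some point $x_k$. It is non-negative, so $H_0(x_k)\leq2\lambda|x_k|^2$. Since $\lambda\to0$, property (b) implies $x_k\to0$. As $\varepsilon_k\leq k\lambda|x_k|^2$ and $k\lambda\to\pi$, we get item 1.

For $m\in\Pi$ we have $\frac12\langle\Delta m,m\rangle\leq\lambda|m|^2$. Since $H_t\geq H_0$,
$$
\cA_t(m)\leq\sum_j\big(\lambda|m_j|^2-H_0(m_j)\big)\leq\varepsilon_k-\tfrac12\sum_jH_0(m_j).
$$
The last expression is negative for $|m|=R$ when $R$ is large. Moreover $\cA_t\leq0$ on $E^-$, because $H_t\geq0$. This proves item 2.

For item 3 we apply claim~\ref{claim.hessian} to $f_1$. It gives a linear symplectic map $L$ and a number $\delta>0$ such that $H_1(Lx)\leq\frac34\lambda|x|^2$ for $|x|\leq\delta$. We let $L$ act on $E$ coordinatewise. By~\eqref{eq.area} it preserves the quadratic form $\langle\Delta m,m\rangle$. Let
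$$
\Sigma=\{Lm:\ m\in E^+,\ |m|=\delta\},\qquad\beta_k=\tfrac14\lambda\delta^2 .
$$
Since $H_t\leq H_1$, on $\Sigma$ we have $\cA_t\geq\lambda\delta^2-\frac34\lambda\delta^2=\beta_k$ for all $t$.

It remains to see that the image of a continuous map $\gamma:C\to E$, equal to the identity on $\partial C$, meets $\Sigma$. The form $\langle\Delta m,m\rangle$ is positive definite on $LE^+$ and non-positive on $E^-$, so $E=E^-\oplus LE^+$. Let $\pi^-$ and $\pi^+$ be the associated projections, and define
$$
\Theta:E\to E^-\times\bbR,\qquad\Theta(m)=\big(\pi^-m,\ |L^{-1}\pi^+m|-\delta\big).
$$
Then $\Theta^{-1}(0)=\Sigma$. For $y\in E^-$ and $r\geq0$,
$$
\Theta(y+re)=\big(y+r\pi^-e,\ r\,|L^{-1}\pi^+e|-\delta\big).
$$
As $\pi^+e\neq0$, the map $\Theta$ coincides on $\Pi$ with an affine isomorphism, whose zero lies in $C\setminus\partial C$ when $R$ is large. Its Brouwer degree on $C$ at $0$ is therefore $\pm1$. The map $\Theta\circ\gamma$ agrees with $\Theta$ on $\partial C$, so it has the same degree and vanishes somewhere. This proves item 3. Taking for $\gamma$ the inclusion, we also get $\beta_k\leq\varepsilon_k$.
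\end{proof}

\begin{thebibliography}{BSWX}

\bibitem[Al]{Al} S. Allais, On periodic points of Hamiltonian diffeomorphisms of $\bbC\mathrm{P}^d$ via generating functions. \emph{J. Symplectic Geom.} 20 (2022).

\bibitem[BSWX]{BSWX} S. Bai, E. Shelukhin, N. Wilkins, G. Xu, Quantum Steenrod powers and Hamiltonian maps. arXiv:2607.25960.

\bibitem[Ch]{Ch} M. Chaperon, Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens. \emph{C. R. Acad. Sci. Paris} 298 (1984).

\bibitem[CGP]{CGP} D. Cristofaro-Gardiner, R. Prasad, Low-action holomorphic curves and invariant sets. arXiv:2401.14445.

\bibitem[FR]{FR} E. Fadell, P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems. \emph{Invent. Math.} 45 (1978).

\bibitem[Gi]{Gi} V. L. Ginzburg, The Conley conjecture. \emph{Ann. of Math.} 172 (2010).

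\bibitem[GG1]{GG1} V. L. Ginzburg, B. Z. G\"urel, Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms. \emph{Duke Math. J.} 163 (2014).

\bibitem[GG2]{GG2} V. L. Ginzburg, B. Z. G\"urel, The Conley conjecture and beyond. \emph{Arnold Math. J.} 1 (2015).

\bibitem[Gu]{Gu} B. Z. G\"urel, Periodic orbits of Hamiltonian systems linear and hyperbolic at infinity. \emph{Pacific J. Math.} 271 (2014).

\bibitem[Hi]{Hi} N. Hingston, Subharmonic solutions of Hamiltonian equations on tori. \emph{Ann. of Math.} 170 (2009).

\bibitem[HZ]{HZ} H. Hofer, E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}. Birkh\"auser, 1994.

\bibitem[Ma]{Ma} M. Mazzucchelli, Symplectically degenerate maxima via generating functions. \emph{Math. Z.} 275 (2013).

\bibitem[PM]{PM} R. P\'erez-Marco, Fixed points and circle maps. \emph{Acta Math.} 179 (1997).

\bibitem[Ra1]{Ra1} P. H. Rabinowitz, Periodic solutions of Hamiltonian systems. \emph{Comm. Pure Appl. Math.} 31 (1978).

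\bibitem[Ra2]{Ra2} P. H. Rabinowitz, On subharmonic solutions of Hamiltonian systems. \emph{Comm. Pure Appl. Math.} 33 (1980).

\bibitem[St]{St} M. Struwe, Existence of periodic solutions of Hamiltonian systems on almost every energy surface. \emph{Bol. Soc. Brasil. Mat.} 20 (1990).

\bibitem[Ya]{Ya} J. Yan, Existence of periodic points near an isolated fixed point with Lefschetz index 1 and zero rotation for area preserving surface homeomorphisms. arXiv:1409.3752.

\end{thebibliography}

\end{document}
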